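\documentclass[11pt,reqno]{amsart}
\usepackage{mathtools,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\EE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\XX}{\mathcal X}
\newcommand{\CC}{\mathcal C}
\newcommand{\m}{\mathfrak m}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title[Non-separable maps with general face weights]{Scaling limits without a host:\\ non-separable planar maps with general face weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Gromov--Hausdorff--Prokhorov scaling limits for non-separable bipartite planar maps with general face weights. If the face degrees are bounded, the limit is always the Brownian sphere. This covers non-separable $2p$-angulations for every $p\ge2$. Critical weights with a power-law tail give, in the dilute regime, the $\alpha$-stable carpets of Curien, Miermont and Riera, for every $\alpha\in(3/2,2)$. In both cases we also obtain the counting asymptotics. These maps are in general not the blocks of any Boltzmann map, so the limit cannot be inherited by condensation. We study instead maps with three marked vertices, in which a cut vertex is allowed when it separates the marks. The exact size is reached by a Tauberian lemma that needs no monotone coupling.
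\end{abstract}

\maketitle

\section{Introduction}

This paper concerns random planar maps that obey a connectivity constraint and whose face degrees are controlled at the same time. A fruitful way to handle a connectivity constraint is to see the constrained model as the giant \emph{component} of an unconstrained \emph{host}. The scaling limit of the host passes to the component, whose size is random, and this randomness must then be removed. Fleurat \cite{F} removes it with a Tauberian theorem based on monotone couplings, and Stufler \cite{St} by passing through a second, smaller component.

When face degrees are prescribed, the natural host is missing. Give a weight $\hat q_j\ge0$ to each face of degree $2j$ of a bipartite map. Let $\hat C(x)$ be the generating function of rooted maps, where $x$ marks the degree of the root face, that face carries no weight, and the vertex map is included. By Tutte's decomposition \cite{T}, a face of degree $2k$ of a block has weight
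\begin{equation}\label{eq:blocks}
q_k=\sum_j\hat q_j\,[x^{2j}]\bigl(x\hat C(x)\bigr)^{2k}.
\end{equation}
If $q_k>0$ for some $k\ge3$, then $q_2>0$. So non-separable hexangulations, for instance, are not the blocks of any Boltzmann map. We develop a method that needs no host and that also applies outside the Brownian universality class.

\subsection{Bounded face degrees}

Let $q=(q_k)_{k\ge2}$ be a non-zero sequence of non-negative numbers, and put $q_1=0$. The \emph{weight} of a bipartite planar map is $\prod_f q_{\deg(f)/2}$, the product being over its faces. The map is \emph{non-separable} if it has no cut vertex. Equivalently, the corners of each face lie at distinct vertices.

Let $N_n$ be the total weight of rooted non-separable maps with $n$ vertices, and let $M_n$ be such a map chosen proportionally to its weight. Euler's formula forces $n\equiv2$ modulo $d=\gcd\{k-1:q_k>0\}$, and limits involving $M_n$ are taken along these $n$. We write $d_\m$ for the graph distance of a map $\m$ and $\mu_\m$ for the uniform probability measure on its vertices.

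Let $\XX_2$ be the Brownian sphere \cite{LG,Mi}. For $\alpha\in(3/2,2)$, let $\XX_\alpha$ be the $\alpha$-stable carpet \cite{CMR}, which has dimension $2\alpha$ and is homeomorphic to the Sierpi\'nski carpet.

\begin{thm}\label{thm:bounded}
If $q$ has finite support, there is $c>0$ such that
\[
\bigl(V(M_n),\,c\,n^{-1/4}d_{M_n},\,\mu_{M_n}\bigr)\longrightarrow\XX_2
\]
in distribution for the Gromov--Hausdorff--Prokhorov (GHP) topology. In particular this holds for uniform non-separable $2p$-angulations, for every $p\ge2$.
\end{thm}

\subsection{General weights and large faces}

Let $t_c$ be the radius of convergence of $\sum_nN_nt^n$. We call $q$ \emph{critical} if $0<t_c<\infty$ and $\sum_nn^2N_nt_c^n=\infty$. Define
\[
W(y,t)=1+\sum_\m y^{\deg(f_0)}\,t^{|V(\m)|-1}\prod_{f\ne f_0}q_{\deg(f)/2},\qquad W(y)=W(y,t_c),
\]
where $\m$ ranges over rooted non-separable bipartite maps, the one-edge map included, and $f_0$ is the root face.

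\begin{defin}
The sequence $q$ has \emph{index $\alpha$} if there is $y_0>0$ with
\begin{equation}\label{eq:dilute}
y_0W'(y_0)<W(y_0)<\infty
\end{equation}
such that one of the following holds:
\begin{itemize}
\item[(A)] $\alpha=2$, and $q_k=O(y^{2k})$ for some $y<y_0$;
\item[(B)] $\alpha\in(3/2,2)$, the radius of convergence of $W$ is $y_0$, and $q_k\sim c_0\,y_0^{2k}k^{-\alpha-1/2}$ for some $c_0>0$.
\end{itemize}
\end{defin}

Conditions (A) and (B) are the non-separable versions of the regular and non-generic assumptions of \cite{MM} and \cite{LGM}. Condition \eqref{eq:dilute} is what we mean by the dilute regime.

\begin{thm}\label{thm:main}
Let $q$ be critical of index $\alpha\in(3/2,2]$. There are $C,c>0$ such that $N_n\sim C\,n^{-2-1/\alpha}\,t_c^{-n}$ and
\[
\bigl(V(M_n),\,c\,n^{-1/(2\alpha)}d_{M_n},\,\mu_{M_n}\bigr)\longrightarrow\XX_\alpha
\]
in distribution for the GHP topology.
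\end{thm}

The next statement shows that Theorem~\ref{thm:main} contains Theorem~\ref{thm:bounded}, and that every index occurs.

\begin{prop}\label{prop:examples}
\textup{(i)} Every finitely supported $q$ is critical of index $2$.

\textup{(ii)} Let $\hat q$ be a critical weight sequence with exponent $\alpha\in(3/2,2)$ as constructed in \cite[Prop.~2]{LGM}. Once faces of degree two are collapsed, its block weights \eqref{eq:blocks} are critical of index $\alpha$.
\end{prop}

Without the connectivity constraint, Theorem~\ref{thm:main} is due to Le~Gall \cite{LG} for $\alpha=2$ (independently to Miermont \cite{Mi} for quadrangulations), and to Curien, Miermont and Riera \cite{CMR} for $\alpha<2$. We use these results to identify the limit. With the constraint, the Brownian limit is known for quadrangulations, by Addario-Berry and Wen \cite{AW}, and for uniform non-separable maps with unrestricted faces, by Stufler \cite{St}. As far as we know, no scaling limit was known for non-separable $2p$-angulations with $p\ge3$, and no model with a connectivity constraint was known to converge to a stable carpet.

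The proof borrows several classical tools: the mobiles of Bouttier, Di~Francesco and Guitter \cite{BDG}, their decomposition by Janson and Stef\'ansson \cite{JS}, Aldous's description of a tree through sampled subtrees \cite{Al}, the argument behind the Hewitt--Savage law, and Le~Gall's re-rooting trick \cite{LG}. The difficulty is that the mobile of a non-separable map is not a Galton--Watson tree with finitely many types. Whether a face is simple depends on the minimal labels of entire subtrees. We get around this with the three-marked model of Section~\ref{sec:structure} and with an inequality, Lemma~\ref{lem:gf}(ii), obtained by encoding one map from two different origins.

\subsection{Organisation of the article}

Section~\ref{sec:structure} reduces Theorem~\ref{thm:main} to two propositions. They are proved in five steps, in Sections~\ref{sec:mobiles} to~\ref{sec:forget}. Proposition~\ref{prop:examples} is proved in Section~\ref{sec:examples}. The last section lists the cases we do not treat.

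\section{Structure of the proof of Theorem~\ref{thm:main}}\label{sec:structure}

We write $\lesssim$ for an inequality up to a constant, and $F\preccurlyeq G$ for a coefficientwise inequality between series.

A \emph{pinch} of a map is a pair of distinct corners of one face that lie at the same vertex. Joining them through the face gives a Jordan curve. The two components of its complement are the \emph{sides} of the pinch.

A \emph{triple} is an unrooted bipartite map with three distinct marked vertices $o,v,v'$, such that every side of every pinch contains a marked vertex. A triple has no non-trivial automorphism. Let $\PP_n$ be the law of a triple with $n$ vertices chosen proportionally to its weight. This law is invariant under permutations of the marks.

For a mark $x$, let $A_x$ be the event that no side contains $x$ and no other mark. Every pinch of a triple has a side with exactly one mark. Hence the map is non-separable exactly on the event
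\[
A=A_o\cap A_v\cap A_{v'}.
\]

\subsection{Steps I--IV: The scaling limit of triples}

In Step~I we encode a triple by a free sequence of \emph{contexts}, one for each step of a path from $v$ to $v'$ in a tree. Step~II gives the singular behaviour of the relevant series. Step~III turns it into estimates at an exact size, and Step~IV proves the convergence of the labelled tree. Together with one lemma of Step~V, this gives the following.

\begin{prop}\label{prop:triples}
There are $C',c>0$ such that the total weight of triples with $n$ vertices is asymptotic to $C'n^{-1/\alpha}t_c^{-n}$, and such that under $\PP_n$ the space $\XX^n=(V(\m),cn^{-1/(2\alpha)}d_\m,\mu_\m)$ converges in distribution to $\XX_\alpha$.
\end{prop}

\subsection{Step V: Removing the pinches}

The event $A_v$ depends essentially on the first few contexts, and permuting these hardly changes the map. We also use an auxiliary event $E$, defined in Section~\ref{sec:forget}. For a non-separable map with given $o$ and $v'$, the number of vertices $v$ for which $E$ holds is the number of faces.

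\begin{prop}\label{prop:forget}
There are $\kappa>0$ and $\kappa'\ge0$ with the following property. If $\Phi=\Phi(\XX^n)$ is bounded and uniformly continuous for the GHP distance, and $G$ is one of $1$, $\one_{A_o}$, $\one_{A_o\cap A_{v'}}$, then
\[
\EE_n[\Phi G\one_{A_v}]=\kappa\,\EE_n[\Phi G]+o(1),\qquad
\EE_n[\Phi G\one_{A_v\cap E}]=\kappa'\,\EE_n[\Phi G]+o(1).
\]
\end{prop}

\subsection{Proof of Theorem~\ref{thm:main}}

Apply Proposition~\ref{prop:forget} three times, permuting the marks in between. With Proposition~\ref{prop:triples}, this gives
\[
\EE_n[\Phi\one_A]\to\kappa^3\,\EE\Phi(\XX_\alpha),\qquad
\EE_n[\Phi\one_{A\cap E}]\to\kappa'\kappa^2\,\EE\Phi(\XX_\alpha).
\]
On $A$, given $(\m,o,v')$, the vertex $v$ is uniform among $n-2$ choices. The number $e(\m)$ of edges is $n-2$ plus the number of faces. Therefore
\[
\EE_n\Bigl[\frac{e(\m)}{n-2}\,\Phi\one_A\Bigr]\longrightarrow(\kappa+\kappa')\kappa^2\,\EE\Phi(\XX_\alpha).
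\]
Now count rooted non-separable maps with three marks in two ways. We find that $n(n-1)(n-2)N_n\,\EE[\Phi(M_n)]$ equals the total weight of triples times $\EE_n[2e(\m)\Phi\one_A]$, where $\Phi(M_n)$ is evaluated on the rescaled map. The choice $\Phi=1$ gives the asymptotics of $N_n$, and general $\Phi$ gives the convergence. \qed

\section{Step I: Mobiles with simple faces}\label{sec:mobiles}

\subsection{Reading pinches on a mobile}

A \emph{mobile} is a plane tree with alternately white and black vertices, rooted at a white corner. The white vertices carry integer labels $\ell$, and the root has label $0$. Clockwise around a black vertex, the label decreases by at most one from each neighbour to the next. The \emph{size} is the number of white vertices. In generating functions, a white vertex has weight $t$ and a black vertex of degree $k$ has weight $q_k$.

Join each white corner to its \emph{successor}, the next white corner in contour order whose label is smaller by one. If there is none, join it to an extra vertex $o$. By \cite{BDG}, this is a bijection between mobiles of size at least two and bipartite maps with a marked vertex $o$ and a marked edge, and it remains one if the root and the marked edge are forgotten. Black vertices of degree $k$ become faces of degree $2k$. We have $d_\m(o,w)=\ell(w)-\min\ell+1$. For two white corners $c,c'$ and either contour interval $I$ between them,
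\begin{equation}\label{eq:BDG}
d_\m(c,c')\le\ell(c)+\ell(c')-2\min_I\ell+2 .
\end{equation}

An \emph{arc} is a path with steps $U=+1$ and $D=-1$ in which each down step carries a mobile, called a \emph{branch}. The labels of a branch are shifted so that its root label is the starting height of the step. The labels around a face form a cyclic path of this kind. Its down steps start at the white neighbours of the black vertex, and they carry the subtrees hanging there. Deleting the step of the parent leaves the \emph{face arc}. Relative to the label of the parent, it has $2k-1$ steps and goes from $-1$ to $0$.

A non-empty arc is \emph{closed} if it starts and ends at the same height $h$ and all the labels in its branches exceed $h$. Such an arc never goes below $h$.

\begin{lemma}\label{lem:pinch}
Two corners of a face form a pinch if and only if one of the two arcs between them is closed. The sides that do not contain $o$ correspond to the closed arcs. The vertices in such a side are the white vertices carried by the arc.
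\end{lemma}

\begin{proof}
Consider the run of up steps that ends at a white neighbour $w$ of the black vertex. Let $c$ be the corner by which the contour enters the branch at $w$. The face corners on this run lie at $c$ and at its iterated successors. Labels decrease by at most one along the contour. So the face corner at height $h$ lies at the first mobile corner, from $c$ on, with label at most $h$, or at $o$ if there is none.

Two face corners at height $h$ split the branches into two groups with no common vertex. If both groups contain a label at most $h$, the two corners lie at distinct vertices. If neither does, both lie at $o$, and the two groups are the two sides. If exactly one does, both lie in the same mobile corner of that group. The Jordan curve can then be drawn to meet the mobile only there and at the black vertex. So the other group is exactly one side. That side contains no neighbour of $o$, and $o$ lies in the opposite side.
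\end{proof}

An arc is \emph{simple} if none of its sub-arcs is closed, the arc itself included. A mobile is \emph{good} if all its face arcs are simple. The mobile of a non-separable map is good. The arc $D^{k-1}U^k$ is simple whatever its branches, because each of its sub-arcs with equal end heights starts with a down step.

\subsection{Generating functions}

Let $R=R(t)$ count good mobiles. Let $S(y,z,t)$ count simple arcs with good branches, where $y$ marks the length and $z$ the displacement. Put $S_0=[z^0]S$. Let $C(x,t)$ count closed or empty arcs with good branches, where $x$ marks the length.

A \emph{pocket} is a closed arc with a marked white vertex $v$, such that every closed sub-arc of this arc, or of a face arc in its branches, carries $v$. Let $Y(y,t)$ count pockets.

\begin{lemma}\label{lem:gf}
\textup{(i)} We have $C=W(xC,t)$ and
\begin{equation}\label{eq:S}
C\cdot S(xC,z,t)=\frac1{1-x(z+R/z)},\quad\text{hence}\quad S(y,z,t)=\frac1{W(y,t)-y(z+R/z)}.
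\end{equation}
\textup{(ii)} We have $t\,\partial_tW\preccurlyeq Y\preccurlyeq S_0$.
\end{lemma}

\begin{proof}
Given a closed arc $a$, form the mobile whose root $w$ has a single black child, with face arc $Ua$. In the resulting map the origin, which we call $o_0$, is a pendant vertex attached to $w$. Removing it leaves a rooted map $\m(a)$. This is a bijection between closed arcs and rooted bipartite maps, and the length of $a$ is the degree of the root face. No closed arc of this mobile carries $w$. By Lemma~\ref{lem:pinch}, $\m(a)$ is therefore non-separable if and only if $a$ has good branches and no proper closed sub-arc. Call such an arc \emph{minimal}. Minimal arcs are counted by $W-1$.

(i) If two closed sub-arcs meet and are not nested, they have the same height and their union is closed. So the maximal closed sub-arcs of an arc are disjoint, and erasing them leaves a simple arc. Conversely, inserting closed arcs at the corners of a simple arc creates no larger closed sub-arc. This proves the first identity in \eqref{eq:S}.

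Next, cut a closed arc at its first return to its initial height. Erasing the maximal proper closed sub-arcs of the first piece leaves a minimal arc. This gives $C=W(xC,t)$, and the formula for $S$ follows.

(ii) A minimal arc with a marked vertex is a pocket, which gives the first inequality. For the second, let $(a,v)$ be a pocket. Encode the same map, with its pendant vertex $o_0$, using $v$ as the origin, and root the new mobile at $o_0$. The root has one black child. Its face arc is $a'U$, where $a'$ has displacement zero and the same length and weight as $a$.

A closed sub-arc of a face arc of the new mobile would give a side containing neither $v$ nor $o_0$. In the first encoding this would be a closed arc that does not carry $v$, which is excluded. So $a'$ is simple with good branches. It determines $(a,v)$.
\end{proof}

\subsection{Contexts}

A mobile of size at least two splits into \emph{children}, as in \cite{JS}. The first child is the mobile left after deleting the last black child of the root. The others are the branches of the deleted face arc. Iterating gives a plane tree of sub-mobiles, which we call \emph{parts}. Its leaves are the white vertices, in lexicographic order.

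An \emph{$l$-node} is one such splitting in which $l$ children are replaced by holes, the other children are good, and the holes cut the face arc into simple arcs. Let $H_1,\dots,H_l$ be the root labels of the holes. Let $B_l(t;\xi)$ count $l$-nodes with the extra factor $\exp(i\sum_j\xi_jH_j)$.

The series $T=(y/z)S$ counts a simple arc preceded by an empty down step. Fix $\rho>0$ and write $T_t(y,\phi)$ for its value at $z=\rho e^{i\phi}$. Write $\oint$ for the average over $\phi\in[-\pi,\pi]$. With $\zeta_j=\xi_{j+1}+\dots+\xi_l$, face arcs with $l$ holes are counted by
\begin{equation}\label{eq:P}
P_l(t;\xi)=\sum_kq_k\,[y^{2k}]\oint\prod_{j=0}^lT_t(y,\phi+\zeta_j).
\end{equation}
According to whether the first child is a hole or not,
\[
B_l(t;\xi)=R\,P_l(t;\xi_1,\dots,\xi_l)+P_{l-1}(t;\xi_2,\dots,\xi_l).
\]
Also $P_0=1-t/R$. We omit $\xi$ from the notation when it is zero.

A \emph{context} is a $1$-node. We write $X\ge1$ for its size and $H$ for the label of its hole, and we put
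\[
\lambda(t;\xi)=B_1(t;\xi),\qquad u(t;\xi)=\frac1{1-\lambda(t;\xi)},\qquad u_n=[t^n]u(t).
\]
Exchanging the two simple arcs of a context changes $H$ into $-H$ and preserves $X$. The sizes of the contexts of positive weight have greatest common divisor $d$.

A \emph{spine mobile} is a mobile with a marked white vertex $v$ such that every closed sub-arc of a face arc carries $v$. Follow the parts that contain $v$, starting from $v$. This identifies spine mobiles with \emph{arbitrary} finite sequences $c_1,c_2,\dots$ of contexts.

By Lemma~\ref{lem:pinch}, a triple is a spine mobile whose last context has its hole in the face arc. Here $o$ is the origin, and we root at $v'$ so that $v$ descends from the last black child. Hence triples with $n$ vertices have total weight $[t^{n-2}]\,RP_1u$.

Call $c_j$ a \emph{defect} if its face arc is not simple once the hole is filled with the mobile formed by $c_1,\dots,c_{j-1}$. A spine mobile is good if and only if it has no defect. For a triple, this is the event $A_v$. Let $f(t;\xi)$ count the sequences whose last context is their first defect, with the factor $e^{i\xi\ell(v)}$. Cutting at the first defect shows that good mobiles with a marked vertex are counted by
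\begin{equation}\label{eq:Rprime}
t\,\bigl(1-f(t;\xi)\bigr)u(t;\xi).\qquad\text{In particular } R'=(1-f)\,u\preccurlyeq u .
\end{equation}
The filled arc of a defect consists of a simple arc, a pocket and a simple arc. By Lemma~\ref{lem:gf}(ii), the series of spine mobiles whose last context is a defect is dominated coefficientwise by
\begin{equation}\label{eq:Theta}
\Theta(t)=R\sum_kq_k\,[y^{2k}]\Bigl(S_0\oint TS\Bigr).
\end{equation}

\section{Step II: Singular behaviour}\label{sec:sing}

\subsection{Criticality}

In this subsection $t_c$ may be any positive number at which \eqref{eq:dilute} and one of (A), (B) hold. Put $R_c=R(t_c)$. From now on $\rho=\sqrt{R_c}$, and $\Delta(y)=W(y)-2\rho y$.

\begin{lemma}\label{lem:Delta}
We have $R_c<\infty$, and $C(\cdot,t_c)$ has radius of convergence $1/(2\rho)$. The function $\Delta$ is positive on $[0,y_0)$. Under \textup{(B)}, $\Delta(y_0)=0>\Delta'(y_0)$. For $t\le t_c$ and $y\le y_0$, the series $S$ converges absolutely whenever $W(y,t)>y(|z|+R(t)/|z|)$.
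\end{lemma}

\begin{proof}
The quantity $y\partial_yW-W$ increases with $y$ and $t$. So \eqref{eq:dilute} shows that $x(y)=y/W(y,t)$ is increasing on $[0,y_0]$. Since $C$ is the smallest solution of $C=W(xC,t)$, we get $C(x(y),t)=W(y,t)$ on this interval. The last assertion now follows from \eqref{eq:S}.

Take $t=t_c$, and let $R_h$ be the weight of good mobiles with labels at least $-h$. Then
\[
t_c^h\,\mathrm{Cat}_{j-h}\,R_h^{j-h}\le[x^{2j}]C\le\mathrm{Cat}_j\,R_c^j .
\]
For the lower bound, take $h$ up steps, then a Dyck path, then $h$ down steps with trivial branches. So $C$ has radius $1/(2\rho)$. This radius is at least $x(y_0)>0$. Hence $R_c$ is finite, and $\Delta=W\cdot(1-2\rho x(y))$ is positive for $y<y_0$.

Under (B), if $C(x)<\infty$ then $xC(x)\le y_0$, and so $x\le x(y_0)$. Thus $\Delta(y_0)=0$, and $\Delta'(y_0)=W'(y_0)-W(y_0)/y_0<0$.
\end{proof}

Put $\delta=\delta(t)=1-R(t)/R_c$ and $\omega(y,t)=W(y)-W(y,t)$. At $z=\rho e^{i\phi}$,
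\begin{equation}\label{eq:N}
1/S=\Delta(y)+2\rho y(1-\cos\phi)+\rho y\,\delta e^{-i\phi}-\omega(y,t).
\end{equation}
Since $S(y,\rho,t)$ increases with $t$, we have $0\le\omega\le\rho y\delta$ for $y\le y_0$.

Under (A), the sums \eqref{eq:P} and \eqref{eq:Theta} converge geometrically at $t_c$.

Under (B), put $a=\alpha+1/2\in(2,5/2)$ and write $y=y_0e^{-s}$ with $0<s\le1$. For some $c_1>0$,
\[
q_k\sim q_k^\circ:=c_1y_0^{2k}\int_0^1s^{a-1}e^{-2ks}\,ds .
\]
So every series $F(y)$ with non-negative coefficients satisfies
\begin{equation}\label{eq:Mellin}
\sum_kq_k[y^{2k}]F\lesssim\int_0^1s^{a-1}F(y_0e^{-s})\,ds .
\end{equation}
The real part of \eqref{eq:N} is at least $\Delta(y)+\rho y(1-\cos\phi)$. Therefore, for all $t\le t_c$ and $j\ge1$,
\begin{equation}\label{eq:Tbound}
|T_t|\lesssim(s+\phi^2)^{-1},\qquad\oint|T_t|^j\lesssim s^{1/2-j}.
\end{equation}

\begin{lemma}\label{lem:crit}
Both $\lambda(t_c)$ and $\Theta(t_c)$ are finite. If $\lambda(t)=1$ for some $t\le t_c$, then an infinite sequence of independent contexts, sampled with their weights at $t$, has no defect with positive probability, and $R'(t)=\infty$. If $q$ is critical, then $\lambda(t_c)=1$.
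\end{lemma}

\begin{proof}
Under (B), \eqref{eq:Mellin} and \eqref{eq:Tbound} bound $P_1$ by $\int_0^1s^{a-5/2}ds$ and $\Theta$ by $\int_0^1s^{a-3}ds$. Both are finite since $a>2$.

Suppose that $\lambda(t)=1$. The expected number of defects is at most $\Theta(t)/t<\infty$. So there are fixed $c_1,\dots,c_j$ after which, with positive probability, no defect occurs. Whether a later context is a defect depends on the mobile formed by $c_1,\dots,c_j$ only through its minimal label, and lowering that label creates no defect. We replace $c_1,\dots,c_j$ by many copies of one context, which has face arc $D^{k-1}U^k$ for some $k$ with $q_k>0$, its hole on the first step, and trivial other children. These copies are not defects, and they reach an arbitrarily low label. This proves positivity.

The quantity $R'(t)$ is the sum over $j$ of the probabilities that there is no defect up to $j$. So it is infinite.

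Finally, $[t^{n-1}]R\ge nN_n/2$. If $q$ is critical, then $R'(t_c)=\infty$, and $\lambda(t_c)\ge1$ by \eqref{eq:Rprime}. The function $\lambda$ is continuous and vanishes at $0$. It cannot equal $1$ before $t_c$, where $R'$ is finite.
\end{proof}

From here to the end of Section~\ref{sec:forget}, we use only that \eqref{eq:dilute}, one of (A), (B), and $\lambda(t_c)=1$ hold at the point $t_c$. The symbols $\PP$ and $\EE$ refer to independent contexts at $t_c$. We let $\kappa=1-f(t_c)>0$ be the probability of no defect.

\subsection{Asymptotics of nodes}

We fix \emph{reference weights} for unconstrained maps with the same $\alpha$. These are critical quadrangulations if $\alpha=2$, and a sequence from \cite[Prop.~2]{LGM} without faces of degree two if $\alpha<2$. The formulas for nodes and contexts hold for this model when no arc is declared closed. Then $W=1$, $\omega=0$, $f=0$ and $y_0=1/(2\rho)$. The proofs below, up to Lemma~\ref{lem:tight}, apply to it unchanged.

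\begin{prop}\label{prop:nodes}
There are constants $K,\sigma>0$ and functions $b_l$ depending only on $\alpha$, with $b_1<0$, such that as $t\uparrow t_c$, locally uniformly in $\xi$,
\begin{equation}\label{eq:nodes}
(R_c\delta)^{l-1}\Bigl(B_l\bigl(t;\xi\sqrt\delta/\sigma\bigr)-\one_{l=1}\Bigr)=K\delta^{\alpha-1}\bigl(b_l(\xi)+o(1)\bigr).
\end{equation}
With $\epsilon=1-t/t_c$, there is $c_2>0$ such that $\delta\sim c_2\epsilon^{1/\alpha}$, and $t_cR'(t)\sim R_c\delta/(\alpha\epsilon)$.

Under \textup{(B)} there is also $\eta_0>0$ such that, for $t$ close to $t_c$ and real $|\gamma|\le\eta_0\sqrt{s+\delta}$, the series $T_t(y,\phi+i\gamma)$ converges and
\begin{equation}\label{eq:Ttilt}
|T_t(y,\phi+i\gamma)|\lesssim(s+\delta+\phi^2)^{-1}.
\end{equation}
\end{prop}

\begin{proof}
We have $t_c-t=o(\delta)$, since $R'(t_c)=\infty$.

\emph{Case} (A). Take $y_1<y_0$ with $\sum_kq_ky_1^{-2k}<\infty$, and extract coefficients on the circle $|y|=y_1$. There $\omega=O(t_c-t)=o(\delta)$, by Lemma~\ref{lem:gf}(ii). Since $1/T=(z/y)W-z^2-R$, we get uniformly
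\[
T_t=T_{t_c}-R_c\delta\,T_{t_c}^2+o(\delta).
\]
Thus $P_l(t_c)-P_l(t)=(l+1)R_c\delta P_{l+1}(t_c)+o(\delta)$. It follows that $1-\lambda(t)\sim2K\delta$ with $K=R_cB_2(t_c)>0$.

The variable $H$ is symmetric, non-degenerate and has exponential moments. All $B_l(t_c)$ are finite. With $\sigma^2=\EE H^2/(2K)$, we obtain \eqref{eq:nodes} for $b_1=-2-\xi^2$, $b_2=1$ and $b_l=0$ for $l\ge3$.

\emph{Case} (B). We first show that $\omega=o(\delta)$. For $|\xi|\lesssim\sqrt\delta$, put
\[
J(s)=\oint\bigl(T_{t_c}(y,\phi)^2-T_t(y,\phi+\xi)\,T_t(y,\phi)\bigr).
\]
As a series in $y$ it has non-negative coefficients, by the symmetry $H\mapsto-H$. We claim that
\begin{equation}\label{eq:J}
J(s)\lesssim s^{-3/2}\min(1,\delta/s).
\end{equation}
For $s\le\delta$ this is \eqref{eq:Tbound}. For $s>\delta$, write
\[
J=\oint(T_{t_c}^2-T_t^2)+\tfrac12\oint\bigl(T_t(y,\phi+\xi)-T_t(y,\phi)\bigr)^2 .
\]
By \eqref{eq:N} and \eqref{eq:Tbound}, $|T_{t_c}-T_t|\lesssim\delta(s+\phi^2)^{-2}$ and $|\partial_\phi T_t|\lesssim(s+\phi^2)^{-3/2}$. The claim follows.

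By \eqref{eq:Mellin} and \eqref{eq:J}, $1-\lambda(t)=R_c(P_1(t_c)-P_1(t))+O(\delta)\lesssim\delta^{\alpha-1}$. Hence $R'\ge\kappa u\gtrsim\delta^{1-\alpha}$, and integration gives $t_c-t\lesssim\delta^\alpha$. By Lemma~\ref{lem:gf}(ii) and \eqref{eq:Tbound},
\[
\omega(y_0e^{-\delta},t)\lesssim(t_c-t)\,S_0(y_0e^{-\delta},t_c)\lesssim\delta^{\alpha-1/2}=o(\delta).
\]
Moreover $\omega(y_0,t)-\omega(y_0e^{-\delta},t)\le y_0\delta\,\partial_y\omega(y_0,t)$, which is $o(\delta)$ because $W'(y_0)<\infty$. So $\omega=o(\delta)$ uniformly for $y\le y_0$.

Taking real parts in \eqref{eq:N} now gives \eqref{eq:Ttilt}. The convergence of the series there comes from Lemma~\ref{lem:Delta}. With $b=|\Delta'(y_0)|/\rho$, formula \eqref{eq:N} also gives
\[
R_c\delta\;T_t\bigl(y_0e^{-\delta s},\sqrt\delta\,\phi\bigr)\longrightarrow(bs+1+\phi^2)^{-1}.
\]
If $q_k$ is replaced by $q^\circ_k$, then \eqref{eq:P} becomes an integral in $s$ and $\phi$. We apply dominated convergence, using \eqref{eq:Ttilt} for $l\ge2$ and \eqref{eq:J} for $l=1$. This yields \eqref{eq:nodes} with $\sigma=1$, $K=c_1b^{-a}/(2\pi R_c)$ and
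\[
b_l(\xi)=\int_0^\infty s^{a-1}\int_{\mathbb R}\Bigl(\prod_{j=0}^l\frac1{s+1+(\phi+\zeta_j)^2}-\frac{\one_{l=1}}{(s+\phi^2)^2}\Bigr)d\phi\,ds .
\]
The inner integral is negative for $l=1$, by the Cauchy--Schwarz inequality. The replacement of $q_k$ is harmless: $q_k/q_k^\circ\to1$, and each fixed $k$ contributes $O(1)$ when $l\ge2$ and $O(\delta)$ when $l=1$. The term $P_{l-1}$ in $B_l$ is of lower order.

In both cases \eqref{eq:Rprime} gives $R'\sim\kappa/(K|b_1(0)|\delta^{\alpha-1})$. Integrating gives the assertions on $\delta$ and $R'$.
\end{proof}

\section{Step III: A Tauberian lemma and sampled trees}\label{sec:taub}

Put
\[
\beta=1-1/\alpha\in(1/3,1/2],\qquad t_n=t_ce^{-1/n},\qquad\delta_n=\delta(t_n),\qquad a_n=\sqrt{\delta_n}/\sigma .
\]
Then $u(t_n)$ is asymptotic to a constant times $n^\beta$, and $a_n$ to a constant times $n^{-1/(2\alpha)}$. Call a series \emph{smooth} if it is $u(t)^3$ times a series with non-negative coefficients.

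\begin{lemma}\label{lem:taub}
\textup{(i)} If $G$ is smooth, then $\sup_jt_n^j[t^j]G\lesssim G(t_n)/n$, with a constant independent of $G$.

\textup{(ii)} Let $F_n(t)=u(t;\xi_n)u(t;\xi'_n)G_n(t)$ be series in $t^d$, where $\xi_n,\xi_n'\to0$. Assume that the coefficients of $G_n$ are bounded in modulus by those of a smooth series $G$. Assume also that for each real $w>0$, at $t=t_ce^{-w/n}$, we have $u^2G=O(K_n)$ and $F_n/K_n\to\Psi(w)$. Then $\Psi$ extends analytically to $\Re w>0$ and, along multiples $n$ of $d$,
\[
\frac{n\,t_c^n\,[t^n]F_n}{K_n}\longrightarrow\frac d{2\pi}\int_{\mathbb R}\Psi(1+ix)\,e^{1+ix}\,dx .
\]
\end{lemma}

\begin{proof}
We claim that for small $\xi$, large $n$ and $|\theta|\le\pi/d$,
\begin{equation}\label{eq:Fourier}
|u(t_ne^{i\theta};\xi)|\lesssim(1/n+|\theta|)^{-\beta}.
\end{equation}
Away from $\theta=0$, this follows by continuity from the fact that the values of $X$ generate $d\mathbb Z$. Near $0$, the symmetry of $H$ gives
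\[
\Re\bigl(1-\lambda(t_ne^{i\theta};\xi)\bigr)\ge\EE\bigl[1-e^{-X/n}|\cos\theta X|\bigr].
\]
The right side is at least $1-\lambda(t_n)$. It is also at least a constant times $\PP(1/2<|\theta|X\le1)$. By Karamata's theorem, $\PP(X>x)$ is asymptotic to a constant times $x^{-\beta}$. This proves \eqref{eq:Fourier}.

(i) Since $3\beta>1$, Cauchy's formula gives $t_n^j[t^j]u^3\lesssim n^{3\beta-1}\lesssim u(t_n)^3/n$ for all $j$. Convolve with the other factor.

(ii) By Vitali's theorem, the convergence holds locally uniformly on $\Re w>0$. This handles the range $|\theta|\le L/n$ in Cauchy's formula on the circle of radius $t_n$, for any fixed $L$. By (i) and Parseval's identity, the $L^2$ norm of $G_n$ on this circle is $O(G(t_n)/\sqrt n)$. By the Cauchy--Schwarz inequality and \eqref{eq:Fourier}, the range $L/n<|\theta|\le\pi/d$ contributes $O(L^{1/2-2\beta}K_n/n)$. Let $L\to\infty$.
\end{proof}

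For a multiple $n$ of $d$, let $\QQ_n$ be the law of a spine mobile with $n+1$ white vertices. Choose uniformly $k\ge3$ distinct white vertices other than $v$. In the tree of parts, these vertices and $v$ span a subtree. Suppressing its unary vertices gives a plane tree $\tau$ with $k+1$ leaves, one of which is distinguished.

\begin{prop}\label{prop:sample}
The coefficient $u_n$ is asymptotic to a positive constant times $n^{-1/\alpha}t_c^{-n}$. Under $\QQ_n$, the tree $\tau$ and the labels of its leaves, multiplied by $a_n$, converge jointly in law. The limit is the same as for the reference model.
\end{prop}

\begin{proof}
Let $F_\tau(t;\xi)$ count spine mobiles with $k$ further marks spanning $\tau$. We include the factor $\exp(i\sum_j\xi_j\ell_j)$ over the $k+1$ leaves, and we leave out the weight $t$ of $v$. For a vertex $x$ of $\tau$, let $\xi_x$ be the sum of the $\xi_j$ over the leaves below $x$.

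Cut the mobile along $\tau$. Above each vertex of $\tau$ there is a sequence of contexts. An internal vertex with $l$ children gives an $l$-node. The sequence above a leaf other than $v$ has no defect. So $F_\tau$ counts a subset of the objects counted by
\[
U_\tau=\prod_{x\in\tau}u(t;\xi_x)\prod_{x\text{ internal}}B_{l(x)}\bigl(t;(\xi_{x'})_{x'\text{ child of }x}\bigr)\prod_{x\ne v\text{ leaf}}t\bigl(1-f(t;\xi_x)\bigr).
\]
The numbers $l(x)-1$ add up to $k$. By Proposition~\ref{prop:nodes} and \eqref{eq:Rprime},
\[
\frac{U_\tau(t;\xi\sqrt\delta/\sigma)}{u(t)\,\epsilon^{-k}}\longrightarrow\Psi_\tau(\xi):=\alpha^{-k}\prod_{x\text{ internal}}\frac{b_{l(x)}((\xi_{x'}))}{|b_1(\xi_x)|}\prod_{x\text{ leaf}}\frac{b_1(0)}{b_1(\xi_x)} .
\]
This limit depends only on $\alpha$.

We now show that $U_\tau$ overcounts by a negligible amount. By the monotone density theorem,
\[
\sum_\tau F_\tau(t;0)=\frac{t^ku^{(k)}(t)}{k!}\sim\binom{\beta+k-1}k\,u(t)\,\epsilon^{-k}.
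\]
In the reference model $F_\tau=U_\tau$. Hence $\sum_\tau\Psi_\tau(0)$ equals this binomial coefficient. In our model it follows that $U_\tau-F_\tau=o(u\epsilon^{-k})$ at $\xi=0$, and therefore for every $\xi$.

The contexts above the root of $\tau$ and those above the leaf $v$ are unconstrained. So the two corresponding factors $u$ divide $F_\tau$. The quotient is dominated by the rest of $U_\tau$ at $\xi=0$, with each $(1-f)u$ replaced by $u$. This series is smooth since $k\ge3$. Lemma~\ref{lem:taub}(ii) thus applies to $F_\tau(t;a_n\xi)$, with
\[
K_n=u(t_n)\,n^k,\qquad\Psi(w)=w^{-\beta-k}\,\Psi_\tau(\xi w^{-1/(2\alpha)}).
\]
Summing over $\tau$ at $\xi=0$ gives $u_n\sim d\,u(t_n)t_c^{-n}/(n\Gamma(\beta))$. The ratio $[t^n]F_\tau(t;a_n\xi)/(\binom nku_n)$ then has a limit that depends only on $\alpha$, $\tau$ and $\xi$. The rescaled labels are tight in the reference model (Theorem~\ref{thm:input} below). So this convergence of characteristic functions is a convergence in law.
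\end{proof}

Under $\QQ_n$, prescribe the first $j$ contexts and the last one, with total size $m$. This event has probability $u_{n-m}t_c^{-m}/u_n$ times its probability for independent contexts, and the ratio tends to $1$. So these contexts converge in total variation to independent ones. We record three consequences for triples.
\begin{itemize}
\item Their total weight is asymptotic to $R_cP_1(t_c)\,u_{n-2}$. This is the first claim of Proposition~\ref{prop:triples}.
\item Under $\PP_n$, the first $j$ contexts converge in total variation to independent contexts.
\item Under $\PP_n$, the last context has a tight size $m$. Given this context, the others have law $\QQ_{n-2-m}$.
\end{itemize}

\section{Step IV: Convergence of the labelled tree}\label{sec:coding}

Let $w_0,\dots,w_n$ be the white vertices of a mobile in lexicographic order, and let $L_i=\ell(w_i)$. Let $\Lambda^n$ be the function on $[0,1]$ that interpolates the values $a_nL_i$ at the times $i/n$. Let $\CC^n$ be the set of pairs $(i/n,j/n)$ such that $\{w_i,\dots,w_j\}$ is the vertex set of a part. We use the Hausdorff topology for such sets.

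\subsection{Tightness}

\begin{lemma}\label{lem:tight}
Under $\QQ_n$, the sequence $(\Lambda^n)$ is tight in $C[0,1]$.
\end{lemma}

\begin{proof}
Put $\gamma_m=\eta\sqrt{\delta_m}$, with $\eta$ small and $m\ge m_0$ large. Let $X'$ be the total size of the children on one given side of the hole of a context. We first show that, for some $c_3>0$,
\begin{equation}\label{eq:tilt}
\EE\bigl[e^{\pm\gamma_mH-X'/m}\bigr]\le1-c_3\,\delta_m^{\alpha-1}.
\end{equation}
We have $\EE H=0$ and $e^x\le1+x+x^2e^{|x|}$. So for small $\eta$ it suffices to check that
\begin{gather*}
\EE[1-e^{-X'/m}]\gtrsim\delta_m^{\alpha-1},\qquad
\EE[|H|(1-e^{-X/m})]\lesssim\delta_m^{\alpha-3/2},\\
\EE[H^2e^{\gamma_m|H|-X'/m}]\lesssim\delta_m^{\alpha-2}.
\end{gather*}

Under (A), the first quantity is at least $R_c\delta_mP_1(t_c)$ for the left side, and at least $P_0(t_c)-P_0(t_m)$ for the right side. Under (B), it is at least $R_c(P_1(t_c)-P_1(t_m))/2$, by the symmetry between the two arcs.

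For the second, \eqref{eq:nodes} gives $1-\EE\cos\xi H\lesssim|\xi|^{2(\alpha-1)}$. So $\PP(|H|>x)\lesssim x^{-2(\alpha-1)}$. Split the expectation at $|H|=\delta_m^{-1/2}$.

The third is clear under (A). Under (B), take $\eta\le\eta_0/2$ and use
\[
H^2e^{\gamma_m|H|}\lesssim(s+\delta_m)^{-1}\cosh\bigl(\eta_0\sqrt{s+\delta_m}\,H\bigr)
\]
inside \eqref{eq:Mellin}. Apply \eqref{eq:Ttilt} at $t_m$ to the arc on the given side, and \eqref{eq:Tbound} to the other arc. This gives the bound $\int_0^1s^{a-3/2}(s+\delta_m)^{-2}ds\lesssim\delta_m^{\alpha-2}$. So \eqref{eq:tilt} holds.

Next we show that for $m_0\le m\le n$,
\begin{equation}\label{eq:Ym}
\Sigma_m=\sum_{i<j\le i+m}e^{\gamma_m|L_j-L_i|}\quad\text{has expectation }O(n^2).
\end{equation}
Treat the two signs of $L_j-L_i$ separately. Give an extra factor $e^{-1/m}$ to each vertex strictly between $w_i$ and $w_j$, which costs at most a factor $e$. Mark three more vertices, distinct from $v,w_i,w_j$. Cut the mobile along the tree spanned by all the marks, as in Proposition~\ref{prop:sample}. Then $L_j-L_i$ is a sum of displacements of arcs on the inner side of the path from $w_i$ to $w_j$, and all vertices on that side have the extra factor.

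We evaluate the resulting dominating series at $t_n$.
\begin{itemize}
\item A sequence of contexts off the path contributes $u(t_n)\lesssim\delta_n^{1-\alpha}$.
\item A sequence on the path contributes $O(\delta_m^{1-\alpha})=O(\delta_n^{1-\alpha})$, by \eqref{eq:tilt}.
\item An $l$-node with $l\ge2$ contributes $O(\delta_n^{\alpha-l})$. Under (A) it is bounded. Under (B), use \eqref{eq:Mellin} and \eqref{eq:Ttilt}, at $t_m$ for the inner arcs and at $t_n$ for the others.
\end{itemize}
There are at most five marks besides $v$, so the product is $O(u(t_n)n^5)$. The three extra marks make the series smooth. By Lemma~\ref{lem:taub}(i), its $n$-th coefficient is $O(n^5u_n)$. Dividing by the number of choices for the extra marks gives \eqref{eq:Ym}.

By Markov's inequality, with probability $1-O(1/M)$ we have $\Sigma_m\le Mn^3/m$ for all dyadic $m\in[m_0,n]$. Take two intervals, each of length at least $m/8$, inside an interval of length $m$. By Jensen's inequality, the averages of $L$ over them differ by $O(m^{1/(2\alpha)}\log(Mn/m))$. Summing over dyadic scales gives
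\[
|L_j-L_i|\lesssim|j-i|^{1/(2\alpha)}\log\bigl(Mn/|j-i|\bigr)\qquad\text{for all }i\ne j .
\]
This proves tightness.
\end{proof}

\subsection{The limit}

We recall what is known for unconstrained maps. We normalise $\XX_\alpha$ to match the factor $a_n$.

\begin{thm}[\cite{LG,Mi} for $\alpha=2$; \cite{LGM,Ma,CMR} for $\alpha<2$]\label{thm:input}
Consider the reference mobile conditioned on its size. Its height is $o(n)$. Its rescaled labels, read in lexicographic or in contour order, converge in law, uniformly, to a continuous process $\Lambda$. This holds jointly with the convergence of the contour function \textup{(}for $\alpha=2$\textup{)} or of the \L ukasiewicz path \textup{(}for $\alpha<2$\textup{)} to an excursion $\mathbf e$.

For $s<s'$, write $s\approx s'$ if $\mathbf e_{s-}=\mathbf e_{s'}=\inf_{[s,s']}\mathbf e$. Put
\[
D^\circ(s,s')=\Lambda_s+\Lambda_{s'}-2\max\Bigl(\min_{[s,s']}\Lambda,\ \min_{[0,s]\cup[s',1]}\Lambda\Bigr).
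\]
Let $D^*$ be the largest pseudo-metric that is at most $D^\circ$ and vanishes on $\approx$. Then $\XX_\alpha$ is the quotient of $[0,1]$, with Lebesgue measure, by $D^*$. For independent uniform $U$ and $U'$, the variable $D^*(U',U)$ has the law of $\Lambda_U-\min\Lambda$, which is almost surely positive.
\end{thm}

\begin{prop}\label{prop:coding}
Under $\QQ_n$, under $\PP_n$ and in the reference model, $(\Lambda^n,\CC^n)$ converges in law to the same pair $(\Lambda,\CC)$. Almost surely, $\Lambda_s=\Lambda_{s'}$ for all $(s,s')\in\CC$. The pair can be coupled with $\mathbf e$ so that every pseudo-metric vanishing on $\CC$ vanishes on $\approx$.
\end{prop}

\begin{proof}
Place the $k$ sampled vertices of Proposition~\ref{prop:sample}, in lexicographic order, at the times $1/k,\dots,1$. Their labels define a function, and the subtrees of $\tau$ define a set of pairs. By the Glivenko--Cantelli theorem and Lemma~\ref{lem:tight}, these approximate $(\Lambda^n,\CC^n)$ in probability as $k\to\infty$, uniformly for large $n$. This proves the convergence under $\QQ_n$ and in the reference model, with the same limit. It holds under $\PP_n$ because the last context has a tight size.

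The other claims can be checked in the reference model. If $\{w_i,\dots,w_j\}$ is a part, the contour visits a corner of $w_i$ between the first visits of $w_j$ and $w_{j+1}$. These visits are $o(n)$ steps apart, so $\Lambda_s=\Lambda_{s'}$ on $\CC$.

The set of descendants of a white vertex is a part. So $\CC$ contains every pair $s\approx s'$ for which the infimum is not attained inside $(s,s')$. The local minima of $\mathbf e$ are distinct, so any other pair is a concatenation of two such pairs.
\end{proof}

\section{Step V: Removing the pinches}\label{sec:forget}

\subsection{Pinches stay close to the marks}

\begin{lemma}\label{lem:small}
Under $\PP_n$, the size of the largest part whose last context is a defect is tight. So is the largest number of vertices in a side that contains exactly one mark.
\end{lemma}

\begin{proof}
Let $\Theta_m=[t^m]\Theta$. We first show that $\Theta_mt_c^m=o(1/m)$. The objects counted by \eqref{eq:Theta} are made of good mobiles. Mark three vertices, and replace the $l\le3$ mobiles that contain them by holes.

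As in Proposition~\ref{prop:sample}, good mobiles with $i$ marks are dominated by a series that contains $i$ factors $u$ and whose value at $t_m$ is $O(\delta_mm^i)$. The structure with $l$ holes contributes $O(1)$ under (A). Under (B), by \eqref{eq:Mellin} and \eqref{eq:Ttilt}, it contributes at most a constant times
\[
\int_0^1s^{a-1}(s+\delta_m)^{-2-l}\,ds\lesssim\delta_m^{\alpha-3/2-l}.
\]
So $t^3\Theta'''$ is dominated by a smooth series whose value at $t_m$ is $O(m^3\delta_m^{\alpha-3/2})=o(m^3)$. Lemma~\ref{lem:taub}(i) gives the claim.

The probability of a defect whose part has size more than $M$ is at most a constant times
\[
\sum_{m>M}\Theta_m\,u_{n-1-m}/u_{n-2}.
\]
The terms $m\le n/2$ contribute $O(\sum_{m>M}\Theta_mt_c^m)$, which is small for large $M$ by Lemma~\ref{lem:crit}. The terms $m>n/2$ contribute $o(1)$, since $\sum_{j\le n}u_jt_c^j=O(n^\beta)$. This proves the first assertion.

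A side that contains only $v$ lies in such a part. The other two marks follow by symmetry.
\end{proof}

\subsection{Permuting contexts}

Let $\pi$ permute the first $j$ contexts, with $j$ fixed. It preserves $\PP_n$ on the event that there are more than $j$ contexts, whose probability tends to one. Call a uniformly bounded sequence $G_n$ of functions of triples \emph{robust} if $G_n\circ\pi-G_n\to0$ in probability for every such $\pi$. Products of robust sequences are robust. Let $D^n(s,s')$ be $a_n$ times the distance between the white vertices at times $s$ and $s'$, and let $U^n$ be the time of $v$.

\begin{lemma}\label{lem:robust}
Bounded uniformly continuous functions of $(\Lambda^n,\CC^n,D^n,U^n)$ or of $\XX^n$ are robust. So are $\one_{A_o}$ and $\one_{A_{v'}}$.
\end{lemma}

\begin{proof}
The permutation replaces one part by another of the same size. This size is tight, so we may assume that it is bounded. The part then occupies a contour interval $I$ whose labels are within a constant of the label $\ell_0$ of its root. Nothing changes in the mobile outside $I$.

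Consider an edge present in only one of the two maps. Each of its ends has a label within a constant of $\ell_0$. It is joined to $I$ by a contour interval on which the labels are at least $\ell_0$ minus a constant. By \eqref{eq:BDG}, these ends are at bounded distance from the root of the part in both maps. Any path can be rerouted through that root between its first and last use of such an edge. So distances change by a bounded amount, which proves the first claim.

Suppose that $A_{v'}$ fails. Then some closed arc carries $v'$ and not $v$. By Lemma~\ref{lem:small}, we may assume that it carries a bounded number of vertices. For large $n$, its face and its branches lie outside the permuted part. So $A_{v'}$ still fails after the permutation.

Suppose that $A_o$ fails. We may assume that the side containing only $o$ has bounded size. The pinch is then at bounded distance from $o$. By Proposition~\ref{prop:coding}, $d_\m(o,v')=1-\min\ell$ tends to infinity in probability, and by symmetry so does $d_\m(o,v)$. So the other side is a closed arc that carries $v$ and $v'$, at a height far below $\ell_0$. Its face lies outside the permuted part, and the arc stays closed. So $A_o$ still fails.

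Applying the last two arguments to $\pi^{-1}$ as well completes the proof.
\end{proof}

Let $E$ be the event that $v$ is the first child of its black parent, in the mobile rooted at $v'$. Every black vertex has exactly one first child. This gives the counting property stated in Section~\ref{sec:structure}. The event $E$ is determined by the first context whose hole lies in a face arc. Let $\kappa'$ be the probability, for independent contexts, that $E$ holds and there is no defect.

\begin{lemma}\label{lem:HS}
If $(G_n)$ is robust, then
\[
\EE_n[G_n\one_{A_v}]=\kappa\,\EE_n[G_n]+o(1),\qquad\EE_n[G_n\one_{A_v\cap E}]=\kappa'\,\EE_n[G_n]+o(1).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:small}, either indicator is approximated in $L^1$ by a function $g(c_1,\dots,c_j)$ with values in $[0,1]$. The error is small for large $j$, both for all large $n$ and for independent contexts.

Let $g_i$ be $g$ evaluated on the $i$-th block of $j$ contexts. Exchanging the first and the $i$-th block gives $\EE_n[g_1G_n]=\EE_n[g_iG_n]+o(1)$. Now average over $i\le M$. As $n\to\infty$ the variables $g_1,\dots,g_M$ become independent. So their average is within $M^{-1/2}+o(1)$ of $\EE g$ in $L^1$. Let $n$, then $M$, then $j$ tend to infinity.
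\end{proof}

Proposition~\ref{prop:forget} follows from Lemmas~\ref{lem:robust} and~\ref{lem:HS}.

\subsection{Proof of Proposition~\ref{prop:triples}}

It remains to identify the metric. We work under $\PP_n$.

A corner visited between the first visits of $w_j$ and $w_{j+1}$ belongs to a vertex $w_i$ such that $\{w_i,\dots,w_j\}$ is a part. By Proposition~\ref{prop:coding}, its label is $L_j+o(1/a_n)$, uniformly in $j$, in probability. So \eqref{eq:BDG} bounds $D^n$, up to $o(1)$, by the function $D^\circ$ built from $\Lambda^n$. It also shows that $D^n=o(1)$ on $\CC^n$.

Hence $(\Lambda^n,\CC^n,D^n,U^n)$ has subsequential limits $(\Lambda,\CC,D,U')$, where $D^n\to D$ uniformly. In any such limit, $D$ is a pseudo-metric that is at most $D^\circ$ and vanishes on $\CC$. Sample $\mathbf e$ conditionally on $(\Lambda,\CC)$ as in Proposition~\ref{prop:coding}. Then $D\le D^*$.

We claim that $U'$ is uniform and independent of $(\Lambda,\CC,D)$. By Lemma~\ref{lem:HS}, conditioning on $A_v$ does not change the limit. On $A_v$, given the mobile, $v$ is uniform among the white descendants of the last black child of the root. These are all but a tight number of the vertices. The claim follows.

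We finish with Le~Gall's re-rooting trick. For a uniform vertex $x$, the distances $d_\m(v,x)$ and $d_\m(o,x)$ have the same law, by the symmetry of $\PP_n$. So for an independent uniform $U$, the variable $D(U',U)$ has the law of $\Lambda_U-\min\Lambda$. By Theorem~\ref{thm:input}, this is the law of $D^*(U',U)$. Since $D\le D^*$, the two variables are equal almost surely. By continuity, $D=D^*$.

Uniform convergence of $D^n$ implies GHP convergence of the quotient spaces. The remaining vertex $o$ is adjacent to a white vertex. So $\XX^n\to\XX_\alpha$. \qed

\section{Weights covered by the theorem}\label{sec:examples}

We prove Proposition~\ref{prop:examples}. It suffices to find a point $t_*$ at which \eqref{eq:dilute}, one of (A), (B), and $\lambda(t_*)=1$ hold. Indeed, the proof above then gives $N_n\sim Cn^{-2-1/\alpha}t_*^{-n}$. So $t_c=t_*$ and $q$ is critical.

\subsection{Finite support}

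Let $t_*$ be the radius of convergence of $R$. It is positive, by comparison with unconstrained mobiles. Wherever $R(t)<\infty$, the series $W(\cdot,t)$ has a positive radius, since $[y^{2j}]W\le\mathrm{Cat}_jR^j$. So \eqref{eq:dilute} and (A) hold there for small $y_0$.

By Lemma~\ref{lem:crit}, $\lambda<1$ on $[0,t_*)$. The arc $D^{k-1}U^k$ gives $\lambda\ge P_0\ge q_kR^{k-1}$. Hence $t_*$ and $R(t_*)$ are finite, and $\lambda(t_*)\le1$.

Suppose that $\lambda(t_*)=1-2\eta<1$. Let $R_M$ count good mobiles of size at most $M$, and let $\lambda_M$ count contexts whose children have size at most $M$. Then $R_M'\le1/(1-\lambda_M)$ as long as $\lambda_M<1$. Let $\Pi(R)$ be the polynomial that counts contexts with no simplicity constraint. Comparing term by term, for $t\ge t_*$,
\[
\lambda_M(t)-\lambda_M(t_*)\le\Pi(R_M(t))-\Pi(R_M(t_*)).
\]
So there is $\eta'>0$, independent of $M$, such that $R_M'(t)\le1/\eta$ as long as $R_M(t)\le R_M(t_*)+\eta'$. Letting $M\to\infty$ gives $R(t_*+\eta\eta')<\infty$, a contradiction. Thus $\lambda(t_*)=1$. \qed

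\subsection{Blocks of maps with large faces}

Here $t_*=1$. Let $\hat R(t)$ count unconstrained mobiles for $\hat q$, and put $x_0=1/(2\sqrt{\hat R(1)})$. By construction, $\hat q_j$ is asymptotic to a constant times $x_0^{2j}j^{-a}$.

Marking a vertex gives $[x^{2j}]\hat C=\binom{2j}j\int_0^1\hat R(t)^j\,dt$. By Proposition~\ref{prop:nodes} for unconstrained maps, this is asymptotic to a constant times $x_0^{-2j}j^{-a}$. Since $a>2$, we get $\hat C'(x_0)<\infty$.

Define $q$ by \eqref{eq:blocks}, keeping $q_1$ for the moment. The identities of Section~\ref{sec:mobiles} remain valid. The block decomposition gives $\hat C=W(x\hat C)$, so $C=\hat C$.

Put $y_0=x_0C(x_0)$. The finiteness of $C'(x_0)$ is exactly \eqref{eq:dilute}. The radius of $W$ is $y_0$, since otherwise the implicit function theorem would make $C$ analytic at $x_0$. Comparing the radii of $C$ and $\hat C$ gives $R(1)=\hat R(1)$.

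Let $J_k$ be $k$ plus a sum of $2k$ independent variables with law $j\mapsto x_0^{2j}[x^{2j}]C/C(x_0)$. Then \eqref{eq:blocks} reads
\[
q_k=y_0^{2k}\,\EE\bigl[\hat q_{J_k}x_0^{-2J_k}\bigr].
\]
We have $J_k\ge k$, and $J_k/k$ converges to a finite constant. Dominated convergence gives (B).

By \eqref{eq:S}, the series $T$ at $y=xC(x)$ equals its unconstrained version at $x$. So \eqref{eq:blocks} and \eqref{eq:P} show that each $P_l(1)$ is the same for $q$ as for the unconstrained model $\hat q$. Since $\hat q$ is critical, $\lambda(1)=1$.

Finally, $q_1\le P_0<1$. Collapsing the faces of degree two replaces $q_k$ by $q_k(1-q_1)^{-k}$ for $k\ge2$. It replaces $W(y)$ by $W(y\sqrt{1-q_1})$, $R$ by $(1-q_1)R$, and $1-\lambda$ by $(1-\lambda)/(1-q_1)$. All the conditions are preserved. \qed

\section{Conclusion}

For bounded even face degrees, and for dilute critical weights, forbidding cut vertices does not change the universality class. The proof uses neither a host, nor a growth coupling, nor a second core.

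Three cases are not treated here. The first is that of odd face degrees, which require mobiles with flagged edges. The second is that of $\alpha\le3/2$, or of equality in \eqref{eq:dilute}. There our bound on the expected number of defects is no longer available, and we do not expect $\kappa$ to be positive. The third is that of $3$-connected maps with prescribed face degrees. A cut made of two vertices involves two faces, which may be far apart in the mobile, so Lemma~\ref{lem:pinch} has no direct analogue.

\end{document}
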